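\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{mainthm}{Theorem}
\newtheorem{thm}{Theorem}
\numberwithin{thm}{subsection}
\numberwithin{equation}{section}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\B}{\overline{B}}
\newcommand{\hyb}{\mathrm{hyb}}
\newcommand{\CC}{\mathrm{CC}}
\newcommand{\Mgbar}{\overline{\mathcal{M}}_g}
\newcommand{\Cgbar}{\overline{\mathcal{C}}_g}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Aut}{Aut}

\title[Convergence of Narasimhan--Simha measures]{A short proof of the convergence of Narasimhan--Simha measures on degenerating Riemann surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shivaprasad proved that the Narasimhan--Simha measures on a family of Riemann surfaces with semistable reduction converge on the metrized curve complex hybrid space. We deduce this from one dominated convergence lemma for homogeneous functions of a frame of pluricanonical forms. The limit is obtained without computing any cohomology of the central fiber, and a degree count then identifies it. The same lemma gives the limit of the pluri-Bergman measures and the continuity of both families of measures over $\Mgbar$.
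\end{abstract}

\maketitle

\section{Introduction}

Fix an integer $m\geq 2$ and put $p=2/m$. A meromorphic $m$-canonical form $\theta=h\,dw^{\otimes m}$ on a compact Riemann surface $Y$ determines the measure $|\theta|^p=|h|^p|dw|^2$, where $|dw|^2=\frac i2dw\wedge d\overline w$. If $D$ is an effective divisor with coefficients less than $m$, the \emph{Narasimhan--Simha measure} \cite{NS68} of $(Y,D)$ is
$$\tau_{Y,D}=\max_{0\neq\theta\in H^0(Y,mK_Y+D)}\frac{|\theta|^p}{\int_Y|\theta|^p}.$$
Maxima of densities are taken pointwise, and an empty maximum is zero.

For $m=1$ this formula defines the Bergman measure, whose degenerations were described by de Jong \cite{dJ19}, Shivaprasad \cite{Shi20a}, and Amini and Nicolussi \cite{AN25}. Boucksom and Jonsson \cite{BJ17} found the hybrid limit of volume forms with analytic singularities. The case $m\geq2$ was settled by Shivaprasad \cite{Shi20b}. That is the only earlier proof we know, and our purpose is to give a simpler one.

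Consider a projective family $X\to\D^*$ of compact Riemann surfaces of genus $g$, meromorphic at $0$, with a horizontal divisor $B=\sum b_iB_i$, $0<b_i<m$. Write $B_t=B|_{X_t}$ and $\tau_t=\tau_{X_t,B_t}$. Our hypotheses are those of \cite{Shi20b}: the pair $(X,B_{\mathrm{red}})$ has semistable reduction, $\deg B_t\geq1$ if $g=1$, and $\deg B_t\geq2m$ if $g=0$.

Given an snc model $\X$ of $X$, one replaces each node $P$ of $\X_0$ by an edge $e_P$ to get the metrized curve complex $\Delta_\CC(\X)$ of \cite{AB15}. It is the central fiber of the hybrid space $\X^\hyb_\CC$ of \cite{Shi20a}. The main theorem of \cite{Shi20b}, including its precise form \cite[Theorem 5.1.1]{Shi20b}, reads as follows.

\begin{mainthm}\label{thmMain}
For every snc model $\X$ of $X$, the measures $\tau_t$ converge weakly on $\X^\hyb_\CC$, as $t\to0$, to a measure $\tau_0$ on $\Delta_\CC(\X)$. If $\X$ is a minimal model of $(X,\frac1mB)$, then $\tau_0$ is $\tau_{E,D_E}$ on each component $E$ of $\X_0$, and is the Lebesgue measure of mass $1/N_P$ on each edge $e_P$.
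\end{mainthm}

Here $D_E=(m-1)Z_E+\B|_E$, where $Z_E$ is the sum of the nodes on $E$ and $\B$ is the closure of $B$. The integer $N_P$ is the length of the maximal inessential chain through $P$. See Section \ref{secPrelim} for the definitions.

Our argument also applies to the \emph{pluri-Bergman measure} $\mu_{Y,D}=\sum_j|\eta_j|^2/\tau_{Y,D}^{m-1}$, where $(\eta_j)$ is an orthonormal basis of $H^0(Y,mK_Y+D)$ for the pairing $\int_Y\theta\overline{\theta'}/\tau_{Y,D}^{m-1}$. Write $\mu_t=\mu_{X_t,B_t}$.

\begin{mainthm}\label{thmMu}
Theorem \ref{thmMain} holds with $\mu$ in place of $\tau$.
\end{mainthm}

For a stable curve $C$ of genus $g\geq2$, put $\tau_C=\sum_E\tau_{E,(m-1)Z_E}+\sum_P\delta_P$. The sums run over the components of the normalization and over the nodes, and $Z_E$ is the sum of the points of $E$ above nodes. Define $\mu_C$ in the same way. We push both measures forward to the fiber $C/\Aut(C)$ of the universal curve $\Cgbar\to\Mgbar$.

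\begin{mainthm}\label{thmModuli}
As measures on $\Cgbar$, both $\tau_C$ and $\mu_C$ are weakly continuous functions of $[C]\in\Mgbar$.
\end{mainthm}

Theorem \ref{thmMu} and the assertion about $\tau_C$ are also from \cite{Shi20b}. The assertion about $\mu_C$ appears to be new; a remark in \cite[Section 7.1]{Shi20b} considers it unlikely.

\subsection*{Method of proof}
The proof in \cite{Shi20b} starts by computing the sections on the central fiber of a minimal model and choosing a basis adapted to its dual graph. It then finds in turn the asymptotics of the masses of the basis elements, of the masses of their linear combinations, and of the density of $\tau_t$. For this, each half of a neck is cut again at $|w|=(\log|t|^{-1})^{-m}$. The result is integrated over three kinds of neighborhoods in the hybrid space.

We replace these analytic steps by one lemma. Regard a rescaled frame of the direct image sheaf as a single vector-valued form $\Theta_t$. Lemma \ref{lemKey} gives the limit of the measure $G(\Theta_t)$ for \emph{every} $p$-H\"older function $G$ that is homogeneous of degree $p$. A maximum of functions $|c\cdot\xi|^p$ is such a function, so the lemma handles the denominator and the maximum in the definition of $\tau_t$ alike. We never have to find which section is extremal at a point, or which term dominates in a region. In particular, convergence does not depend on knowing which sections of the central fiber extend. That information is used only to evaluate the limit.

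Several ingredients are borrowed. From \cite{Shi20b} come the logarithmic rescaling, the minimal model and the vanishing of $H^1$ on it, and the lifting of an atomless limit to higher models. Formula \eqref{eqMass} corresponds to Lemma 5.2.2 there. We prove all of these below. Logarithmic polar coordinates are used as in \cite{BJ17}. For quadratic differentials, frames with prescribed residues go back to Masur \cite{Mas76}, and the splitting into a principal and a decaying part on a collar appears in \cite{RTZ13}.

\subsection*{Further questions}
Shivaprasad asks for a higher dimensional version of Theorem \ref{thmMain}. One could look for an analog of Lemma \ref{lemKey} with one power of $\log|t|^{-1}$ for each codimension of strata. We have not carried this out.

\subsection*{Organization of the paper}
Sections \ref{secPrelim}--\ref{secSheaf} treat models, hybrid spaces and sections. Section \ref{secNS} contains the convergence lemma and the proof of Theorem \ref{thmMain}. Theorems \ref{thmMu} and \ref{thmModuli} are deduced in Sections \ref{secMu} and \ref{secModuli}.

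\section{Preliminaries}\label{secPrelim}

\subsection{Families of curves and models}
We shrink the disk $\D$ whenever necessary. An \emph{snc model} is a smooth surface $\X$ with a projective map $\pi\colon\X\to\D$ that extends the meromorphic family $X$, such that $\X_0$ has simple normal crossing support. Any two snc models are dominated by a third, obtained from each by successive blowups of points of the central fiber \cite[Section 9.2]{Liu02}.

Call an snc model \emph{admissible} if $\X_0$ is reduced, the components of $\B$ are sections of $\pi$, and the coefficients of $\B|_{\X_0}$ are less than $m$. Sections do not pass through nodes, since $d\pi$ vanishes there. Semistable reduction means that there is a model with $\X_0$ reduced and $\X_0+\B_{\mathrm{red}}$ snc. Such a model is admissible.

On an admissible model $E^2=-\deg Z_E$, so the $(-1)$-curves in $\X_0$ are the rational components with one node. If such an $E$ has $\deg\B|_E<m$, contracting it gives another admissible model: its image is a smooth point of the new central fiber, with coefficient $\deg\B|_E$. An admissible model with no such $E$ is called a \emph{minimal model} of $(X,\frac1mB)$. The minimal snc model of \cite{Shi20b} is obtained by these contractions, so it is minimal in this sense.

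\subsection{Inessential chains}\label{subsecChains}
Let $\X$ be minimal. A component is \emph{inessential} if it is rational, has exactly two nodes, and misses $\B$. The other components are \emph{essential}. Put
$$d_E=\deg\omega_{\X/\D}^{\otimes(m-1)}(\B)|_E=(m-1)(2g(E)-2+\deg Z_E)+\deg\B|_E.$$
Our hypotheses give $\sum_Ed_E=(m-1)(2g-2)+\deg B_t>0$. Moreover,
\begin{equation}\label{eqDegree}
d_E>0\text{ if $E$ is essential},\qquad d_E=0\text{ if $E$ is inessential}.
\end{equation}
This is clear if $\X_0=E$. Otherwise $2g(E)-2+\deg Z_E>0$ unless $E$ is rational with one or two nodes. With one node, minimality gives $d_E\geq1$. With two nodes, $d_E=\deg\B|_E$.

Link two nodes if they lie on a common inessential component. A class of the resulting equivalence relation is a \emph{maximal inessential chain}, or simply a \emph{chain}. We let $N_P$ be the number of nodes in the chain of $P$. As $\X_0$ is connected and has an essential component, the inessential components form no cycle.

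\subsection{Homogeneous functions}
By a \emph{gauge} we mean a function $G\colon\C^M\to\C$ such that, for some constant $C$,
$$G(\lambda\xi)=|\lambda|^pG(\xi),\qquad |G(\xi)-G(\xi')|\leq C|\xi-\xi'|^p$$
for all $\lambda\in\C$ and $\xi,\xi'\in\C^M$. Since $p\leq1$, we have $|a^p-b^p|\leq|a-b|^p$ for $a,b\geq0$. Hence the $p$-th power of any seminorm is a gauge.

If $\Theta=F\,dw^{\otimes m}$ is a $\C^M$-valued $m$-canonical form, we write $G(\Theta)$ for $G(F)|dw|^2$. By homogeneity this does not depend on the coordinate $w$.

\section{Metrized curve complex hybrid space}\label{secHybrid}

\subsection{The topology}
Let $\X$ be any snc model. Around a node $P$ choose a small chart $U_P$ with $t=z^aw^b$ and $|z|,|w|<1$. On $U_P\cap X$ put
$$u_P=\frac{b\log|w|}{\log|t|}\in(0,1).$$
The space $\X^\hyb_\CC$ is obtained from $\X$ by replacing each $U_P$ by the closure of the graph of $u_P$ in $U_P\times[0,1]$. This replaces $P$ by the edge $e_P=\{P\}\times[0,1]$ and changes nothing else. Multiplying $z$ and $w$ by units changes $u_P$ by $O(1/\log|t|^{-1})$, so the choice of chart is immaterial. This is the space used in \cite{Shi20a,Shi20b}, with each edge reparametrized linearly by $u\in[0,1]$. It is metrizable and proper over $\D$.

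\subsection{Changing the model}
\begin{lem}\label{lemModel}
Let $\nu_t$ be finite positive measures on $X_t$. If they converge weakly to a measure without atoms on the hybrid space of one snc model, then they converge weakly on the hybrid space of every snc model.
\end{lem}

\begin{proof}
Let $\X'\to\X$ be the blowup of a point $x\in\X_0$. We claim that it induces a continuous map $q\colon(\X')^\hyb_\CC\to\X^\hyb_\CC$ that is bijective over the complement of one point $y$. If $x$ is not a node, $q$ collapses the exceptional curve and the new edge to $y=x$. If $x=P$ is a node, the charts $(z,w/z)$ and $(z/w,w)$ of $\X'$ have edge coordinates $u'$ and $u''$, and in these charts
$$u_P=\frac{b+au'}{a+b},\qquad u_P=\frac{bu''}{a+b}.$$
So $u_P$ extends continuously. The map $q$ collapses the exceptional curve to $y=b/(a+b)\in e_P$ and maps the new edges bijectively to the two sides of $y$. This proves the claim. Being proper, $q$ is a homeomorphism over the complement of $y$.

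Suppose that $\nu_t\to\nu_0$ on $\X^\hyb_\CC$ and that $\nu_0$ has no atoms. The masses are bounded, so the $\nu_t$ are weakly precompact on $(\X')^\hyb_\CC$ as $t\to0$. Any limit point $\nu'$ satisfies $q_*\nu'=\nu_0$. Thus it vanishes on $q^{-1}(y)$ and equals $\nu_0$ elsewhere. Hence $\nu_t$ converges on $(\X')^\hyb_\CC$, again to a measure without atoms. By induction we get convergence on every iterated blowup of $\X$, and by pushing forward we get it on every snc model.
\end{proof}

\section{The sheaf $\omega_{\X/\D}^{\otimes m}(\B)$}\label{secSheaf}

Let $\X$ be admissible and put $\cL=\omega_{\X/\D}^{\otimes m}(\B)$.

\subsection{A frame and its residues}
\begin{lem}\label{lemFrame}
There is a finite dimensional space $V\subset H^0(\X,\cL)$ whose restriction map to $H^0(\X_s,\cL)$ is bijective for $s\neq0$ and injective for $s=0$. If $H^1(\X_0,\cL)=0$, it is bijective for $s=0$ as well.
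\end{lem}

\begin{proof}
Direct images of coherent sheaves under proper maps are coherent \cite[Chapter 10]{GR84}. So after shrinking $\D$, the torsion-free sheaf $\pi_*\cL$ is free, and $R^1\pi_*\cL$ has no torsion on $\D^*$. Let $V$ be the $\C$-span of a frame of $\pi_*\cL$. Multiplication by $t-s$ on $\cL$ gives the exact sequence
$$0\to V\to H^0(\X_s,\cL)\to(R^1\pi_*\cL)_s\xrightarrow{t-s}(R^1\pi_*\cL)_s\to H^1(\X_s,\cL).$$
This proves the first assertion. If $H^1(\X_0,\cL)=0$, then $(R^1\pi_*\cL)_0=0$ by Nakayama's lemma, which proves the second.
\end{proof}

Near a node $P$ we have $t=zw$, and $\cL$ is generated by $(dw/w)^{\otimes m}=(-dz/z)^{\otimes m}$. For $\theta=h(z,w)(dw/w)^{\otimes m}$, put $\res_P\theta=h(0,0)$. Define
$$W=\{\theta\in V\mid\res_P\theta=0\text{ for all nodes }P\}.$$

\subsection{The case of a minimal model}
The next lemma is needed only to evaluate the limit.

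\begin{lem}\label{lemMinimal}
Suppose that $\X$ is minimal.
\begin{enumerate}
\item Restriction identifies $W$ with $\bigoplus_EH^0(E,mK_E+D_E)$.
\item For $\theta\in V$, the function $P\mapsto|\res_P\theta|$ is constant on each chain. For each chain, there is a $\theta\in V$ for which this function is $1$ on that chain and $0$ elsewhere.
\end{enumerate}
\end{lem}

\begin{proof}
By Serre duality, $H^1(\X_0,\cL)$ is dual to $H^0(\X_0,\omega_{\X_0}\otimes\cL^{-1})$, and this line bundle has degree $-d_E$ on $E$. By \eqref{eqDegree}, a section of it vanishes on the essential components. On an inessential component it is either zero or nowhere zero, so by connectedness it vanishes everywhere. Lemma \ref{lemFrame} now gives $V\simeq H^0(\X_0,\cL)$. In other words, an element of $V$ is a collection of sections of the bundles $\cL|_E=\mathcal O_E(mK_E+D_E+Z_E)$ with matching residues. This proves (1).

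On an inessential component, with nodes at $w=0,\infty$, the sections are the multiples of $(dw/w)^{\otimes m}$. So one residue is arbitrary, and the other has the same modulus. On an essential component, $\deg(mK_E+D_E)=2g(E)-2+d_E>2g(E)-2$. Hence $H^1(E,mK_E+D_E)=0$, and the residues along $Z_E$ can be prescribed freely. To get the section in (2), propagate a residue of modulus $1$ along the given chain, take zero on the other inessential components, and fill in the essential components.
\end{proof}

\section{Convergence of the Narasimhan--Simha measure}\label{secNS}

\subsection{Setup and notation}
We prove the following formula on any admissible model.

\begin{thm}\label{thmFormula}
If $\X$ is admissible, then $\tau_t$ converges weakly on $\X^\hyb_\CC$ to
\begin{equation}\label{eqLimit}
\tau_0=\max_{0\neq\theta\in W}\frac{|\theta|^p}{\int_{\X_0}|\theta|^p}
\;+\;\sum_P\left(\max_{\theta\in V\setminus W}\frac{|\res_P\theta|^p}{\sum_Q|\res_Q\theta|^p}\right)du|_{e_P},
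\end{equation}
where the first term is a measure on the components of $\X_0$.
\end{thm}

Extend any basis $\theta_1,\dots,\theta_k$ of $W$ to a basis $\theta_1,\dots,\theta_M$ of $V$. Put $\Theta=(\theta_1,\dots,\theta_M)$ and $R_P=\res_P\Theta\in\C^M$. Take $t$ small enough that $\ell=2\pi\log|t|^{-1}\geq1$. Let $\Lambda_t$ be the diagonal matrix whose first $k$ entries are $1$ and whose other entries are $\ell^{-1/p}$, and let $\Lambda_0=\lim_{t\to0}\Lambda_t$. The first $k$ entries of $R_P$ vanish, so
\begin{equation}\label{eqScale}
\Lambda_tR_P=\ell^{-1/p}R_P.
\end{equation}
Finally, put $\Theta_t=\Lambda_t\Theta|_{\X_t}$, including for $t=0$.

\subsection{The convergence lemma}
\begin{lem}\label{lemKey}
For every gauge $G$, as $t\to0$,
$$G(\Theta_t)\longrightarrow G(\Theta_0)+\sum_PG(R_P)\,du|_{e_P}\qquad\text{weakly on }\X^\hyb_\CC.$$
\end{lem}

\begin{proof}
Let $f$ be a continuous test function. By a partition of unity on $\X$, we may assume that $f$ is supported over a compact subset of a small chart centered at a point of $\X_0$. We extend it by zero, and all bounds below are on its support.

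\emph{A smooth point.} In coordinates $(t,w)$ we have $\Theta=F(t,w)\phi^{-1}dw^{\otimes m}$ with $F$ holomorphic. Here $\phi=\prod_i(w-a_i(t))^{b_i}$ is a product over the components of $\B$ through the point. Either $\phi=1$, or $0<b:=\sum_ib_i<m$ and
$$|\phi|^{-p}\leq\sum_i|w-a_i(t)|^{-pb},\qquad pb<2.$$
In both cases the densities $fG(\Lambda_tF)|\phi|^{-p}$ are uniformly integrable in $w$. They converge almost everywhere to the density of $fG(\Theta_0)$, so their integrals converge by Vitali's theorem.

\emph{A node $P$.} Now $t=zw$ and $\Theta=F(z,w)(dw/w)^{\otimes m}$, where
\begin{equation}\label{eqLip}
|F-R_P|\leq C(|z|+|w|).
\end{equation}
Let $\sigma_t=\ell^{-1}|dw|^2/|w|^2$ on the annulus $|t|<|w|<1$. By \eqref{eqScale},
\begin{equation}\label{eqSplit}
G(\Theta_t)=G(R_P)\,\sigma_t+\bigl(G(\Lambda_tF)-G(\Lambda_tR_P)\bigr)\frac{|dw|^2}{|w|^2}.
\end{equation}

For the first term, substitute $w=|t|^ue^{2\pi iv}$, so that $\sigma_t=du\,dv$ on $(0,1)^2$. For fixed $(u,v)$, the point $(t/w,w)$ tends to the point $u$ of $e_P$. By bounded convergence, $\int f\sigma_t\to\int_{e_P}f\,du$.

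For the second term, consider the half $|z|\leq|w|$ of the annulus. By \eqref{eqLip}, the density there is at most
$$C'|F-R_P|^p|w|^{-2}\leq C''|w|^{p-2}$$
in modulus. This bound is independent of $t$ and integrable on the unit disk. For fixed $w\neq0$, the point $(t/w,w)$ eventually lies in this half and tends to $(0,w)$. The density tends to $G(\Lambda_0F(0,w))|w|^{-2}$, because $\Lambda_tR_P\to0$. By dominated convergence, this half contributes $\int_{\{z=0\}}fG(\Theta_0)$ in the limit. Since $dw/w=-dz/z$ on $X_t$, the other half likewise contributes $\int_{\{w=0\}}fG(\Theta_0)$.
\end{proof}

\subsection{The limit of $\tau_t$}
\begin{proof}[Proof of Theorem \ref{thmFormula}]
For $c,\xi\in\C^M$ write $c\cdot\xi=\sum_jc_j\xi_j$. Lemma \ref{lemKey} for the gauge $|c\cdot\xi|^p$ gives
\begin{equation}\label{eqMass}
I_t(c):=\int_{X_t}|c\cdot\Theta_t|^p\longrightarrow I_0(c):=\int_{\X_0}|c\cdot\Theta_0|^p+\sum_P|c\cdot R_P|^p.
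\end{equation}
We have $|I_t(c)-I_t(c')|\leq|c-c'|^p\int_{X_t}|\Theta_t|^p$, and the last integral is bounded by the same lemma. So the $I_t$ are equicontinuous, and the convergence is uniform on the unit sphere.

The first term of $I_0$ involves only $c_1,\dots,c_k$. It is positive unless they all vanish, because restriction to $\X_0$ is injective on $V$. The second term involves only $c_{k+1},\dots,c_M$. It is positive unless they all vanish, by the definition of $W$. Hence $I_0$ has a positive minimum on the unit sphere, and $I_t/I_0\to1$ uniformly on $\C^M\setminus\{0\}$. For all small $t$, including $t=0$, put
$$G_t(\xi)=\max_{c\neq0}\frac{|c\cdot\xi|^p}{I_t(c)}.$$
For $t\neq0$ the entries of $\Theta_t$ are a basis of $H^0(X_t,\cL)$. Therefore, uniformly on $X_t$,
$$\tau_t=G_t(\Theta_t)=(1+o(1))\,G_0(\Theta_t).$$
Now $G_0$ is the $p$-th power of a norm, so Lemma \ref{lemKey} applies to it and gives
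$$\tau_t\longrightarrow G_0(\Theta_0)+\sum_PG_0(R_P)\,du|_{e_P}.$$
By \eqref{eqMass}, the maximum defining $G_0(\Theta_0)$ may be taken with $c_{k+1}=\dots=c_M=0$, and the one defining $G_0(R_P)$ with $c_1=\dots=c_k=0$. This is \eqref{eqLimit}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
An admissible model exists, and the measure \eqref{eqLimit} has no atoms. So Lemma \ref{lemModel} gives convergence for every snc model.

Suppose that $\X$ is minimal. By Lemma \ref{lemMinimal}(1), at a point of $E$ the first maximum in \eqref{eqLimit} may be taken over sections that vanish on the other components. It therefore equals $\tau_{E,D_E}$. By Lemma \ref{lemMinimal}(2), we have $\sum_Q|\res_Q\theta|^p\geq N_P|\res_P\theta|^p$, with equality for some $\theta\in V\setminus W$. So the second maximum is $1/N_P$.
\end{proof}

\section{Convergence of $\mu_t$}\label{secMu}

\begin{proof}[Proof of Theorem \ref{thmMu}]
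Keep the notation of Section \ref{secNS} and view $\xi$ as a column vector. Put $J_t(\xi)=\xi\xi^*/G_t(\xi)^{m-1}$ and $J_t(0)=0$. This matrix is homogeneous of degree $2-p(m-1)=p$. The Gram matrix of the entries of $\Theta_t$ is $A_t=\int_{X_t}J_t(\Theta_t)$, and
$$\mu_t=\tr\bigl(A_t^{-1}J_t(\Theta_t)\bigr).$$

The entries of $J_0$ are gauges. Indeed, when $|\xi-\xi'|\geq|\xi|/2$ the H\"older bound follows from $|J_0(\xi)|\leq C|\xi|^p$. Otherwise we scale to $|\xi|=1$ and use that $J_0$ is locally Lipschitz away from $0$, since $G_0^{1/p}$ is a norm. As $J_t=(1+o(1))J_0$ uniformly, Lemma \ref{lemKey} gives
$$J_t(\Theta_t)\longrightarrow\Xi:=J_0(\Theta_0)+\sum_PJ_0(R_P)\,du|_{e_P},\qquad A_t\longrightarrow A_0:=\int\Xi.$$
The matrix $A_0$ is positive definite, because $c^TA_0\overline c=0$ forces $I_0(c)=0$. Thus $\mu_t\to\tr(A_0^{-1}\Xi)$. This limit has no atoms, so Lemma \ref{lemModel} applies.

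If $\X$ is minimal, Lemma \ref{lemMinimal} lets us take each of $\theta_1,\dots,\theta_k$ to be nonzero on a single component of $\X_0$, and $\theta_{k+1},\dots,\theta_M$ to be the sections attached to the chains. Then $A_0$ is block diagonal. The block of a component $E$ is the Gram matrix for $(E,D_E)$, which gives $\mu_{E,D_E}$ on $E$. The block of a chain has size one, and the $N_P$ nodes of the chain contribute equally to it. This gives $du/N_P$ on $e_P$.
\end{proof}

\section{Convergence on $\Mgbar$}\label{secModuli}

\subsection{The local picture}
Let $C$ be a stable curve and $\pi\colon S\to T$ its Kuranishi family \cite[Chapter XI]{ACG11}. The base is a polydisk whose coordinates $s$ include one coordinate $s_P$ for each node $P$ of $C=S_0$. Near $P$, the total space has coordinates $(z,w,s')$, where $s_P=zw$ and $s'$ denotes the other coordinates of $T$. We show that $\tau_{S_s}\to\tau_C$ and $\mu_{S_s}\to\mu_C$ weakly on $S$ as $s\to0$ through smooth fibers.

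Put $\cL=\omega_{S/T}^{\otimes m}$. Stability gives $d_E>0$ for every component $E$ of the normalization of $C$. As in the proof of Lemma \ref{lemMinimal}, it follows that $H^1(C,\cL)=0$ and that the residues of a section on $C$ can be prescribed freely. The sections with zero residues form $\bigoplus_EH^0(E,mK_E+(m-1)Z_E)$. By base change \cite[Chapter III]{BS76}, the vanishing of $H^1$ implies that $\pi_*\cL$ is free near $0$, with fibers $H^0(S_s,\cL)$.

For a section $\theta=\sum_{i,j}h_{ij}(s')z^iw^j(dw/w)^{\otimes m}$ near $P$, put $\rho_P(\theta)=\sum_jh_{jj}(s')s_P^j$. This is the constant Laurent coefficient on the neck. It is $\mathcal O_T$-linear in $\theta$ and equals $\res_P\theta$ at $s=0$. So $(\rho_P)_P$ is a surjection of free sheaves near $0$. Choose a frame $\Theta$ of $\pi_*\cL$ consisting of a frame of the kernel and of sections $\theta_P$ with $\rho_Q(\theta_P)=\delta_{PQ}$. Then $R_P=\rho_P(\Theta)$ is a constant standard basis vector. If $\Theta=F(dw/w)^{\otimes m}$ near $P$, then $F(0,0,s')=R_P$, so \eqref{eqLip} holds uniformly in $s'$.

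Let $\Lambda_s$ multiply the entry $\theta_P$ by $\ell_P^{-1/p}$, where $\ell_P=2\pi\log|s_P|^{-1}$, and fix the entries from the kernel. Then \eqref{eqScale} holds at $P$ with $\ell_P$ in place of $\ell$. Besides the convergence of these matrices, \eqref{eqScale} and \eqref{eqLip} are all that the proof of Lemma \ref{lemKey} requires of the holomorphic frame. That proof, with $s_P$ in place of $t$ at the node $P$ and with test functions on $S$, gives
$$G(\Theta_s)\longrightarrow G(\Theta_0)+\sum_PG(R_P)\delta_P$$
for every gauge $G$. The deductions in Sections \ref{secNS} and \ref{secMu} now apply with $\delta_P$ in place of $du|_{e_P}$ and with every chain a single node. They give the limits $\tau_C$ and $\mu_C$.

\subsection{The global picture}
\begin{proof}[Proof of Theorem \ref{thmModuli}]
Let $f$ be continuous on $\Cgbar$, and let $h([C])$ be its integral against $\tau_C$, or against $\mu_C$. The map $T\to\Mgbar$ is open, and it is covered by a continuous map $S\to\Cgbar$ that restricts to $S_s\to S_s/\Aut(S_s)$ on each fiber. So the local result shows, for every $x\in\Mgbar$, that $h(y)\to h(x)$ as $y\to x$ within $\mathcal M_g$.

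Given any sequence $x_n\to x$ in $\Mgbar$, the density of $\mathcal M_g$ therefore lets us choose $y_n\in\mathcal M_g$ with $y_n\to x$ and $|h(y_n)-h(x_n)|<1/n$. Hence $h(x_n)\to h(x)$.
\end{proof}

\begin{thebibliography}{ACG11}

\bibitem[AB15]{AB15} O. Amini and M. Baker, \emph{Linear series on metrized complexes of algebraic curves}, Math. Ann. 362 (2015), 55--106.

\bibitem[ACG11]{ACG11} E. Arbarello, M. Cornalba and P. Griffiths, \emph{Geometry of algebraic curves, Volume II}, Springer, 2011.

\bibitem[AN25]{AN25} O. Amini and N. Nicolussi, \emph{Moduli of hybrid curves I: Variations of canonical measures}, Ann. Sci. \'Ec. Norm. Sup\'er. (4) 58 (2025), 511--588.

\bibitem[BJ17]{BJ17} S. Boucksom and M. Jonsson, \emph{Tropical and non-Archimedean limits of degenerating families of volume forms}, J. \'Ec. polytech. Math. 4 (2017), 87--139.

\bibitem[BS76]{BS76} C. B\u{a}nic\u{a} and O. St\u{a}n\u{a}\c{s}il\u{a}, \emph{Algebraic methods in the global theory of complex spaces}, Wiley, 1976.

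\bibitem[dJ19]{dJ19} R. de Jong, \emph{Faltings delta-invariant and semistable degeneration}, J. Differential Geom. 111 (2019), 241--301.

\bibitem[GR84]{GR84} H. Grauert and R. Remmert, \emph{Coherent analytic sheaves}, Springer, 1984.

\bibitem[Liu02]{Liu02} Q. Liu, \emph{Algebraic geometry and arithmetic curves}, Oxford University Press, 2002.

\bibitem[Mas76]{Mas76} H. Masur, \emph{The extension of the Weil--Petersson metric to the boundary of Teichm\"uller space}, Duke Math. J. 43 (1976), 623--635.

\bibitem[NS68]{NS68} M. S. Narasimhan and R. R. Simha, \emph{Manifolds with ample canonical class}, Invent. Math. 5 (1968), 120--128.

\bibitem[RTZ13]{RTZ13} M. Rupflin, P. M. Topping and M. Zhu, \emph{Asymptotics of the Teichm\"uller harmonic map flow}, Adv. Math. 244 (2013), 874--893.

\bibitem[Shi20a]{Shi20a} S. Shivaprasad, \emph{Convergence of Bergman measures towards the Zhang measure}, arXiv:2005.05753.

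\bibitem[Shi20b]{Shi20b} S. Shivaprasad, \emph{Convergence of Narasimhan--Simha measures on degenerating families of Riemann surfaces}, arXiv:2011.14471.

\end{thebibliography}
\end{document}
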